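\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\operatorname{RHom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\per}{\operatorname{per}\nolimits}
\newcommand{\coh}{\operatorname{coh}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\Db}{\operatorname{D^b}\nolimits}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
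\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{The stable dimension of quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E35, 16G60, 16S80, 18G80}

\keywords{Dimensions of triangulated categories, representation
dimension, quantum complete intersections}

\begin{abstract}
We determine the dimensions of the stable module category and the
bounded derived category of a complex quantum complete intersection,
exactly when it is homogeneous and to within one in general. The
lower bounds hold over every field, and give new lower bounds for the
representation dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{Rouquier2}, Rouquier proved that Auslander's representation
dimension (cf.\ \cite{Auslander}) is unbounded. His tool was the
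dimension of the stable module category of a selfinjective algebra,
or \emph{stable dimension} for short. He showed that the
representation dimension exceeds this number by at least two, and
that the exterior algebra on $n$ generators has stable dimension
$n-1$.

It is natural to ask what happens when the relations $x_i^2=0$ of the
exterior algebra are replaced by $x_i^{a_i}=0$. This leads to
truncated polynomial algebras, and more generally to the quantum
complete intersections
$$\Lambda = k \langle X_1, \dots, X_n \rangle / (X_i^{a_i}, X_iX_j -
q_{ij}X_jX_i \text{ for } i<j).$$
Bergh and Oppermann showed in \cite{BO1} that the representation
dimension of $\Lambda$ is at most $2n$, so that the stable dimension
is at most $2n-2$. They also obtained the lower bound $n-1$ for the
stable dimension in the homogeneous case, and in \cite{BO2} whenever
all the $q_{ij}$ are roots of unity (see \cite{Oppermann1} and
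\cite{BIKO} for commutative algebras). The upper bound was improved
in \cite{HolmHu} and \cite{BO2} when some of the exponents equal two.
When all the exponents are at least three, these results leave $n$
possible values for the stable dimension.

In this paper, we show that the answer is governed by the number
$$\sigma = \frac{2}{a_1} + \cdots + \frac{2}{a_n}.$$
Suppose $k$ is the field of complex numbers, or any other uncountable
field of characteristic zero. We prove that
$$2n-2- \lceil \sigma \rceil \le \dim ( \underline{\mod} \Lambda )
\le 2n-1- \lceil \sigma \rceil$$
for all exponents and all commutators $q_{ij}$. Moreover, if $n \le
5$, or if each exponent divides the next, then
$$\dim ( \underline{\mod} \Lambda ) = 2n-1- \lceil \sigma \rceil
\quad \text{and} \quad \dim \Db ( \mod \Lambda ) = 2n - \lceil \sigma
\rceil.$$
In particular, the homogeneous quantum complete intersections of
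\cite{BO1}, in which all the exponents equal $a$, have stable
dimension $2n-1- \lceil 2n/a \rceil$. Thus for fixed $a \ge 3$, both
of the known bounds differ from the true value by a linear function
of $n$, up to rounding. Our lower bounds are valid over every field,
and in the homogeneous case they raise the lower bound for the
representation dimension from $n+1$ to $2n+1- \lceil 2n/a \rceil$. We
do not determine the representation dimension itself.

The proof rests on a product decomposition. After a finite covering,
the derived category of $\Lambda$ becomes the tensor product of two
categories. One of them is a version of quantum affine $n$-space, and
carries all the commutators. The other is the graded singularity
category of $X_1^{a_1} + \cdots + X_n^{a_n}$, which is fractionally
Calabi--Yau of dimension $n - \sigma$. To turn such a fractional
dimension into an upper bound, we use exceptional sequences with real
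weights, together with derivations of the ground field. For earlier
comparisons between the two kinds of dimension, we refer to
\cite{ElaginLunts} and \cite{Elagin}.

\section{Stable and derived dimension}\label{dimension}

Throughout this paper, let $k$ be a field. Modules are right modules,
and unadorned tensor products are over $k$. For an object $G$ in a
triangulated category $\mathcal{T}$, we write $\langle G \rangle_d$
for the full subcategory of direct summands of $d$-fold extensions of
finite direct sums of shifts of $G$. Following \cite{Rouquier1}, the
\emph{dimension} of $\mathcal{T}$ is the least $d$ such that
$\mathcal{T} = \langle G \rangle_{d+1}$ for some $G$. We call a
triangle functor \emph{dense} if every object of its target is a
direct summand of an object in its image, and we write $\Hom^*(X,Y)$
for $\bigoplus_i \Hom (X,Y[i])$. The \emph{representation dimension}
$\repdim \Lambda$ of a finite dimensional algebra $\Lambda$ is the
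least global dimension of the endomorphism ring of a
generator-cogenerator of $\mod \Lambda$.

\begin{proposition}[{\cite[Lemma 3.4]{Rouquier1}, \cite[Proposition
3.7]{Rouquier2}}]\label{rouquier}
\hfill
\begin{enumerate}
\item[(i)] If there is a dense triangle functor $\mathcal{S} \to
\mathcal{T}$, then $\dim \mathcal{T} \le \dim \mathcal{S}$.
\item[(ii)] Every non-semisimple selfinjective algebra $\Lambda$
satisfies the inequality $\repdim \Lambda \ge \dim ( \underline{\mod}
\Lambda ) +2$.
\end{enumerate}
\end{proposition}

A morphism $f$ is a \emph{$G$-ghost} if $\Hom^*(G,f)=0$. All our
bounds are obtained from the following well known lemma.

\begin{lemma}\label{ghost}
If $X \in \langle G \rangle_d$, then every composition of $d$
$G$-ghosts starting in $X$ is zero. The converse holds if
$\Hom^*(G,Y)$ is finite dimensional for all $Y$, and also if
$\mathcal{T}$ has coproducts and $G$ and $X$ are compact.
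\end{lemma}

\begin{proof}
The first part follows from \cite[Lemma 4.11]{Rouquier1}. For the
converse, put $X_0=X$, and let $X_{j+1}$ be the cone of the universal
map from a direct sum of shifts of $G$ to $X_j$. Each map $X_j \to
X_{j+1}$ is a ghost. If $X \to X_d$ is zero, then $X$ is a direct
summand of a $d$-fold extension of such sums. In the first case the
sums are finite, and in the second they may be replaced by finite
ones by \cite[Proposition 2.2.4]{BVdB}.
\end{proof}

The stable module category of a selfinjective algebra is a quotient
of the bounded derived category. We now show that the dimension
always drops when we pass to this quotient.

\begin{proposition}\label{drop}
If $\Lambda$ is a non-semisimple finite dimensional selfinjective
algebra, then $\dim ( \underline{\mod} \Lambda ) +1 \le \dim \Db (
\mod \Lambda )$.
\end{proposition}

\begin{proof}
Suppose $\Db ( \mod \Lambda ) = \langle G \rangle_{d+1}$. We work
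with the category $\Mod \Lambda$ of all modules and the quotient
functor $\pi \colon \Db ( \Mod \Lambda ) \to \underline{\Mod}
\Lambda$. For a module $Y$, put $Y^{(s)} = ( \Omega^s Y)[s]$. There
are canonical maps $Y = Y^{(0)} \to Y^{(1)} \to \cdots$, and these
become invertible under $\pi$.

By induction on the length of the complex $G$, there is an integer $c
\ge 1$ such that, for every module $Y$, the group $\Hom (G,Y[i])$ is
zero for $i<-c$, and is mapped bijectively to $\Hom ( \pi G, \pi
Y[i])$ for $i \ge c$. Put $r=2c$. We claim that if $u \colon W \to
Y^{(s)}$ is a map such that $\pi u$ is a $\pi G$-ghost, then the
composition $W \to Y^{(s)} \to Y^{(s+r)}$ is a $G$-ghost. Indeed,
consider a map $G[-i] \to W$. If $s+i<-c$, then its composition with
$u$ is zero. Otherwise $s+r+i \ge c$, and the resulting map $G[-i]
\to Y^{(s+r)}$ is zero because its image under $\pi$ is.

Now let $X \in \mod \Lambda$, and let $X \to X_1 \to \cdots \to X_d$
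be homomorphisms which are $\pi G$-ghosts in $\underline{\Mod}
\Lambda$. Put $s=(d+1)r$, and form a triangle
$$L \to X \to X^{(s+1)} \to L[1].$$
The complex $L$ is perfect, hence $\pi L=0$. By the claim, the
composition
$$L \to X \to X^{(r)} \to X_1^{(r)} \to X_1^{(2r)} \to \cdots \to
X_d^{(dr)} \to X_d^{(s)}$$
is a composition of $d+1$ $G$-ghosts, and so it vanishes. Therefore
$X \to X_d^{(s)}$ factors through $X^{(s+1)}$. But $\Hom (X^{(s+1)},
X_d^{(s)})=0$, since there are no negative extensions between
modules. Applying $\pi$, we see that $X \to X_d$ is zero in
$\underline{\Mod} \Lambda$, and Lemma \ref{ghost} gives $X \in
\langle \pi G \rangle_d$.
\end{proof}

By a \emph{graded algebra} $R$ we shall mean a $\ZZ$-graded algebra
concentrated in even degrees, considered as a differential graded
algebra with zero differential. We denote by $\per R$ the thick
subcategory generated by $R$ in its derived category. A homomorphism
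$R \to R'$ is a \emph{homological epimorphism} if $R' \Lotimes_R R'
\to R'$ is an isomorphism, or equivalently, if restriction is fully
faithful on derived categories. We end this section with a standard
fact about these.

\begin{lemma}\label{epi}
If $R \to R'$ is a homological epimorphism of graded algebras, then
the functor $- \Lotimes_R R' \colon \per R \to \per R'$ is dense.
\end{lemma}

\begin{proof}
Any $X \in \per R'$ is isomorphic to $X \Lotimes_R R'$. A semi-free
resolution of $X$ over $R$ is the filtered union of finitely
generated semi-free submodules $F$. Since $X$ is compact, its
identity map factors through some $F \otimes_R R'$.
\end{proof}

\section{Weighted exceptional sequences}\label{weights}

We call a graded algebra $R$ \emph{directed} if it is given by a
finite quiver without oriented cycles, and homogeneous relations. For
a vertex $v$, we denote by $P_v$ and $S_v$ the corresponding
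projective and simple modules. Our convention is that an arrow
$\gamma \colon u \to v$ of degree $| \gamma |$ gives a map $P_u \to
P_v[| \gamma |]$. The category $\per R$ consists of the differential
graded modules with finite dimensional cohomology, and it has a Serre
functor $\nu$. Every object is isomorphic to a \emph{twisted
complex}, that is, a finite direct sum of shifts of the $P_v$,
equipped with a differential given by a strictly triangular matrix
over $R$. We denote by $A_r$ the path algebra of the linearly
oriented quiver of type $A$ with $r$ vertices, placed in degree zero.

A \emph{full exceptional sequence} is a sequence $E_1, \dots, E_l$ of
objects generating $\per R$ as a triangulated category, such that
$\Hom^*(E_i,E_i)=k$, and $\Hom^*(E_j,E_i)=0$ for $i<j$. Given real
numbers $\varphi_1, \dots, \varphi_l$, we say that $E_i[s]$ has
\emph{weight} $\varphi_i+s$. For a real number $\theta$, let
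$\V_{\theta}$ be the extension closure of the objects $E_i[s]$ of
weight at least $\theta$. Thus $\V_{\theta}[1] = \V_{\theta +1}$. For
$g \ge 0$, we say that $R$ has \emph{width at most $g$} if the
sequence and the weights can be chosen such that
$$\nu^{-1} \V_{\theta} \subseteq \V_{\theta -g} \quad \text{for all }
\theta.$$
It is enough to check that $\nu^{-1}E_i \in \V_{\varphi_i-g}$ for
each $i$. This notion is modelled on the global dimension of a
stability condition (cf.\ \cite{IkedaQiu}). The first two steps of
the following proof are the usual constructions of a t-structure and
a silting object from an exceptional sequence (cf.\ \cite{BBD} and
\cite{AiharaIyama}). The point is to use all values of $\theta$ at
once, which allows us to round $g$ down rather than up.

\begin{proposition}\label{widthbound}
If $R$ has width at most $g$, then there is an object $G \in \per R$
such that every composition of $\lfloor g \rfloor +1$ $G$-ghosts in
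$\per R$ is zero.
\end{proposition}

\begin{proof}
Let $\V_{\theta}^{\perp}$ consist of the objects $Y$ with $\Hom (
\V_{\theta},Y)=0$. Serre duality and the assumption give
\begin{equation}\label{vanishing}
\Hom ( \V_{\theta}^{\perp}, \V_{\theta +g} )=0.
\end{equation}

First we show that every object $X$ fits in a triangle $X_{\theta}
\to X \to X^{\theta} \to X_{\theta}[1]$ with $X_{\theta} \in
\V_{\theta}$ and $X^{\theta} \in \V_{\theta}^{\perp}$. For $i=l,
\dots, 1$ in turn, replace $X$ by the cone of the evaluation map
$$\bigoplus_{\varphi_i+s \ge \theta} \Hom (E_i[s],X) \otimes E_i[s]
\to X.$$
This kills $\Hom (E_i[s],X)$ whenever $\varphi_i+s \ge \theta$, and
does not change $\Hom^*(E_j,X)$ for $j>i$. The final object is the
required $X^{\theta}$. Thus $X \mapsto X_{\theta}$ is the truncation
functor of a t-structure. We have $X_{\theta}=0$ for $\theta \gg 0$,
and $X_{\theta}=X$ for $\theta \ll 0$.

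Next fix $\theta$, and let $E_i'$ be the shift of $E_i$ whose weight
lies in $[ \theta, \theta +1)$. Start with $Q=E_i'$, and for $j=i+1,
\dots, l$ in turn, replace $Q$ by the cocone of the coevaluation map
$$Q \to \bigoplus_{s \ge 1} \Hom (Q,E_j'[s])^* \otimes E_j'[s].$$
This kills $\Hom (Q,E_j'[s])$ for $s \ge 1$, and does not change
$\Hom^*(Q,E_{j'})$ for $j'<j$. We obtain an object $Q_i \in
\V_{\theta}$ with $\Hom (Q_i, \V_{\theta +1})=0$, and a map $Q_i \to
E_i'$ whose cone lies in $\V_{\theta +1}$. Let $\mathcal{Q}_{\theta}$
consist of the finite direct sums of the $Q_i$. Consider the objects
which receive a map from $\mathcal{Q}_{\theta}$ with cone in
$\V_{\theta +1}$. Since $\Hom ( \mathcal{Q}_{\theta}, \V_{\theta +1}
)=0$, these form a class closed under extensions, and so this class
contains $\V_{\theta}$. Up to shift, only finitely many objects $Q_i$
arise as $\theta$ varies. We let $G$ be their direct sum.

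Let $f \colon X \to Y$ be a $G$-ghost. The composition $X_{\theta}
\to X \to Y \to Y^{\theta +1}$ vanishes on $\mathcal{Q}_{\theta}$. It
therefore factors through an object of $\V_{\theta +1}$, and is zero.
Hence $f$ lifts to a map $X_{\theta} \to Y_{\theta +1}$. Since
$Y^{\theta +1}[-1] \in \V_{\theta}^{\perp}$, a map from an object of
$\V_{\theta}$ to $Y$ has at most one lifting to $Y_{\theta +1}$.
Consequently, the liftings of $f$ commute with the canonical maps
between the truncations for different values of $\theta$.

Finally, let $f \colon X \to Y$ be a composition of $r = \lfloor g
\rfloor +1$ $G$-ghosts, and put $\delta = r-g>0$. By the above, there
are compatible liftings $f_{\theta} \colon X_{\theta} \to Y_{\theta
+r}$. If $f_{\theta + \delta}=0$, then $f_{\theta}$ vanishes on
$X_{\theta + \delta}$, and so it factors through the cone of
$X_{\theta + \delta} \to X_{\theta}$. This cone lies in $\V_{\theta +
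\delta}^{\perp}$, whereas $Y_{\theta +r}$ lies in $\V_{\theta +
\delta +g}$. Thus $f_{\theta}=0$ by (\ref{vanishing}). Descending
from $\theta \gg 0$ to $\theta \ll 0$, we conclude that $f=0$.
\end{proof}

The following lemma is where the number $2/a$ enters.

\begin{lemma}\label{widths}
\hfill
\begin{enumerate}
\item[(i)] If $R$ and $R'$ have widths at most $g$ and $g'$, then $R
\otimes R'$ has width at most $g+g'$.
\item[(ii)] For all $a \ge 2$ and $M \ge 1$, the algebra $A_{a-1}
\otimes A_M$ has width at most $2-2/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), order the objects $E_i \otimes E_j'$ lexicographically, add
the weights, and use the isomorphism $\nu^{-1}(E_i \otimes E_j')
\simeq \nu^{-1}E_i \otimes \nu^{-1}E_j'$.

By \cite[Corollary 1.2]{Ladkani}, the algebra in (ii) is derived
equivalent to the quotient of $A_{(a-1)M}$ by all paths of length
$a$. The modules over this quotient are the graded
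$k[X]/(X^a)$-modules concentrated in degrees $1, \dots, (a-1)M$,
where $X$ has degree one. Let $k_j$ be the simple module in degree
$j$, and let $I_j$ be its injective envelope in this category. The
$k_j$ form a full exceptional sequence, and we give $k_j$ the weight
$-2j/a$. The module $k_i$ is a composition factor of $H^d(
\nu^{-1}k_j)$ precisely when $\Ext^d(I_i,k_j) \neq 0$. We must
therefore show that in this case the number
$$e = d-2(j-i)/a$$
is at most $2-2/a$.

If $i \ge a$, then $I_i$ is projective with top in degree $i-a+1$,
and so $e=2-2/a$. If $i<a$, then $I_i$ is uniserial and occupies the
degrees $1, \dots, i$. The $d$th term of its minimal projective
resolution, if nonzero, is generated in degree $j=1+ra$ when $d=2r$,
and in degree $j=i+1+ra$ when $d=2r+1$. This gives $e=2(i-1)/a$ and
$e=1-2/a$, respectively, and both are less than $2-2/a$.
\end{proof}

Part (ii) comes at the price of the extra factor $A_M$. We shall
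remove such factors by finding a large projective space inside their
tensor product. Let $Z$ be a directed algebra concentrated in degree
zero. We say that $Z$ \emph{contains} $\PP^m$ if there is an object
$T \in \per Z$ such that $\Hom^*(T,T)$ is concentrated in degree zero
and isomorphic to the Beilinson algebra
$$Z' = \End_{\PP^m} ( \OO (-m) \oplus \cdots \oplus \OO ).$$
In this case $T$ lifts to a complex of $Z'$-$Z$-bimodules (cf.\
\cite{Keller2}), which we may take to be a bounded complex of
finitely generated projective bimodules. Then $- \otimes_{Z'} T$ is a
fully faithful functor from $\per Z' \simeq \Db ( \coh \PP^m )$ to
$\per Z$.

\begin{lemma}\label{projectivespace}
Let $Z = A_{b_1-1} \otimes \cdots \otimes A_{b_r-1}$, where $b_i \ge
2$.
\begin{enumerate}
\item[(i)] If $r \ge 2$ and $\sum 1/b_i \le 1$, then $Z$ contains
$\PP^{r-2}$.
\item[(ii)] If $\sum 1/b_i \le 1/2$, then $Z$ contains $\PP^{r-1}$.
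\end{enumerate}
\end{lemma}

\begin{proof}
Since $A_1=k$, part (ii) follows from (i) by adjoining $b_{r+1}=2$.
Part (i) is trivial for $r=2$, so suppose $r \ge 3$. Consider the
hypersurface $k[X_1, \dots, X_r]/( \sum X_i^{b_i})$, graded by the
group with generators $\vec{x}_1, \dots, \vec{x}_r, \vec{c}$ and
relations $b_i \vec{x}_i = \vec{c}$. Let $\mathbb{X}$ be the
corresponding Geigle--Lenzing projective space of dimension $r-2$. We
use the following three results from \cite{HIMO}. First, the graded
singularity category of the hypersurface is equivalent to $\per Z$
(see also \cite{FutakiUeda}). Second, when $\sum 1/b_i \le 1$, the
category $\Db ( \coh \mathbb{X} )$ embeds fully faithfully in this
singularity category; this is a version of the theorem of Orlov in
\cite{Orlov}. Third, the sum of the line bundles $\OO (i \vec{c} )$
with $0 \le i \le r-2$ is a direct summand of a tilting bundle on
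$\mathbb{X}$, and its endomorphism ring is the Beilinson algebra of
$\PP^{r-2}$. We take $T$ to be the image of this sum.
\end{proof}

Families of modules over a variety of dimension $m$ give rise to
compositions of $m$ ghosts; this is the idea behind
\cite{Oppermann2}. We now use it in reverse, to improve an upper
bound.

\begin{proposition}\label{descent}
Suppose $k$ is uncountable of characteristic zero. Let $R$ be a
directed algebra, and let $Z$ be an algebra containing $\PP^m$. If $R
\otimes Z$ has width at most $g$, where $g \ge m$, then $\dim ( \per
R) \le \lfloor g \rfloor -m$.
\end{proposition}

\begin{proof}
Let $G$ be a twisted complex over $R \otimes Z$ as in Proposition
\ref{widthbound}, and let $Z'$ and $T$ be as above. The algebras $R$,
$Z$ and $Z'$ with their vertex idempotents, the complex of bimodules
$T$ and the twisted complex $G$ are all defined over some finitely
generated subfield $k_0$ of $k$. Since $k$ is uncountable, it
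contains elements $t_1, \dots, t_m$ which are algebraically
independent over $k_0$. Since the characteristic is zero, there are
$k_0$-linear derivations $\partial_1, \dots, \partial_m$ of $k$ with
$\partial_i(t_i)=1$, and $\partial_i(t_j)=0$ for $j \neq i$. We let
them act on our algebras through the coefficients.

Let $X$ be a twisted complex over one of these algebras, with
differential $d_X$. Differentiating the equation $d_X^2=0$, we see
that $\partial_i(d_X)$ defines a morphism
$$\kappa_i(X) \colon X \to X[1],$$
the Kodaira--Spencer class of $X$. If $f \colon X \to X'$ is a
morphism of twisted complexes, then differentiating $d_{X'}f=fd_X$
shows that $\partial_i(f)$ is a homotopy between $\kappa_i(X')f$ and
$f \kappa_i(X)$. Thus $\kappa_i$ is a natural transformation. It
vanishes on all shifts of $G$, because $G$ is defined over $k_0$.
Therefore $\kappa_i(W)$ is a $G$-ghost for every $W \in \per (R
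\otimes Z)$. Moreover, for $X \in \per R$ and $Y \in \per Z$, the
formula for the differential of a tensor product gives
\begin{equation}\label{leibniz}
\kappa_i(X \otimes Y) = \kappa_i(X) \otimes 1 + 1 \otimes
\kappa_i(Y).
\end{equation}

Let $z_0, \dots, z_m$ be coordinates on $\PP^m$, and let $K$ be the
Koszul complex on the linear forms $z_i-t_iz_0$. It resolves the
structure sheaf $\OO_t$ of the point $(1:t_1: \cdots :t_m)$. Its
terms are sums of $\OO (-m), \dots, \OO$, so we may view it as a
twisted complex over $Z'$. The class $\kappa_i(K)$ is $-z_0$ times
the $i$th contraction operator. Hence the product $\kappa_1(K) \cdots
\kappa_m(K)$ is given by $\pm z_0^m \colon \OO (-m) \to \OO$. This
product is nonzero in $\per Z'$, since $z_0$ does not vanish at our
point, and the complex $\Hom (K, \OO_t)$ has zero differential. Put
$Y = K \otimes_{Z'} T$. Then $\kappa_i(Y) = \kappa_i(K) \otimes 1$,
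because $T$ is defined over $k_0$. As $- \otimes_{Z'} T$ is fully
faithful, the element
$$\eta = \kappa_1(Y) \cdots \kappa_m(Y) \in \Hom (Y,Y[m])$$
is nonzero.

Now let $Y^*$ be the $k$-dual of $Y$, and put $G' = G \Lotimes_Z Y^*
\in \per R$. By adjunction there is a natural isomorphism
$\Hom^*(G,X \otimes Y) \simeq \Hom^*(G',X)$ for $X \in \per R$. Thus
the functor $- \otimes Y$ takes $G'$-ghosts to $G$-ghosts. Let $f
\colon X \to X'$ be a composition of $\lfloor g \rfloor -m+1$
$G'$-ghosts. Then the map
$$\kappa_1(X' \otimes Y) \cdots \kappa_m(X' \otimes Y) \circ (f
\otimes 1)$$
is a composition of $\lfloor g \rfloor +1$ $G$-ghosts, and is
therefore zero. By the K\"unneth formula, it is an element of
$$\bigoplus_j \Hom (X,X'[m-j]) \otimes \Hom (Y,Y[j]),$$
and by (\ref{leibniz}) its component for $j=m$ is $\pm f \otimes
\eta$. Consequently $f=0$, and the result follows from Lemma
\ref{ghost}.
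\end{proof}

\section{Quantum complete intersections}\label{quantumci}

From now on, fix a positive integer $n$, integers $a_1, \dots, a_n
\ge 2$ and nonzero elements $q_{ij} \in k$, and put
$$\Lambda = k \langle X_1, \dots, X_n \rangle / (X_i^{a_i}, X_iX_j -
q_{ij}X_jX_i \text{ for } i<j).$$
This algebra is selfinjective (cf.\ \cite{BO1}). It has an internal
$\ZZ^n$-grading, in which $X_i$ has the $i$th unit vector as its
degree. We write $X \langle v \rangle$ for the module obtained from
$X$ by adding $v$ to all internal degrees.

Our aim in this section is the product decomposition mentioned in the
introduction. Put $N_i = a_i(a_i-1)$ and $H = \prod \ZZ /N_i \ZZ$.
Then $\Lambda$ is $H$-graded, and we denote by $\mod^H \Lambda$ the
category of finitely generated $H$-graded modules. This is the module
category of a finite covering of $\Lambda$, which is again a
selfinjective algebra.

\begin{lemma}\label{covering}
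We have $\dim ( \underline{\mod}^H \Lambda ) \le \dim (
\underline{\mod} \Lambda )$. If the order of $H$ is invertible in
$k$, then $\dim \Db ( \mod \Lambda ) \le \dim \Db ( \mod^H \Lambda
)$.
\end{lemma}

\begin{proof}
The forgetful functor $F \colon \mod^H \Lambda \to \mod \Lambda$ and
its adjoint $I = - \otimes kH$ are exact and preserve projective
modules. We have $IF(X) \simeq \bigoplus_{v \in H} X \langle v
\rangle$, and so $I$ is dense on stable categories. If $|H|$ is
invertible, then $x \mapsto |H|^{-1} \sum_v x \otimes v$ is a natural
section of the augmentation $FI(X) \to X$, and so $F$ is dense on
derived categories. Now apply Proposition \ref{rouquier}(i).
\end{proof}

For $a \ge 2$, let $C_a$ be the path algebra of the oriented cycle
with $a$ vertices. We mark one of the arrows, and define the
\emph{winding number} $\omega (u)$ of a path $u$ to be the number of
times it passes through this arrow. We make $C_a$ a graded algebra by
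giving $u$ the degree $2(a-1) \omega (u)$. The following lemma treats
the case of one variable. Its proof is based on the description of a
graded stable category in terms of an interval of degrees, as in
\cite{Orlov} and \cite{Yamaura}.

\begin{lemma}\label{onevariable}
Let $\mathcal{D}$ be the bounded derived category of finitely
generated $\ZZ$-graded $k[X]/(X^a)$-modules, and put $N=a(a-1)$.
There is an object $U \in \mathcal{D}$ which generates the same thick
subcategory as the simple modules $k_1, \dots, k_N$, and an algebra
isomorphism
$$\bigoplus_{v,d \in \ZZ} \Hom_{\mathcal{D}}(U,U \langle vN \rangle
[d]) \simeq A_{a-1} \otimes C_a$$
under which $v$ corresponds to the winding number and $d$ to the
degree.
\end{lemma}

\begin{proof}
Put $h=a-1$, and let $\W_r$ be the thick subcategory generated by the
$k_j$ with $rh<j \le (r+1)h$. It is equivalent to $\Db ( \mod A_h)$.
Since $\Ext^*(k_j,k_{j'})=0$ for $j'<j$, we have $\Hom ( \W_r, \W_s
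)=0$ for $r>s$.

Let $\pi$ be the quotient functor from $\mathcal{D}$ to the graded
stable category $\mathcal{S}$. The map
$$\Hom_{\mathcal{D}}(k_j,k_{j'}[d]) \to
\Hom_{\mathcal{S}}(k_j,k_{j'}[d])$$
is bijective for $d \ge 0$. If $d<0$ and $j'>j-h$, then both sides
are zero, because the cosyzygies of $k_j$ are generated in degrees at
most $j-h$. Hence $\pi$ is bijective on morphisms from $\W_r$ to
$\W_s$ whenever $r \le s$. An indecomposable projective module has
one composition factor in each of $h+1$ consecutive degrees, and so
any $h$ consecutive simple modules generate $\mathcal{S}$. Therefore
$\pi$ restricts to an equivalence $\W_r \to \mathcal{S}$ for every
$r$.

Let $U_0 \in \W_0$ correspond to $A_h$, put $V = \pi U_0$, and let
$U_r \in \W_r$ be the object with $\pi U_r \simeq V$. The periodic
bimodule resolution of $k[X]/(X^a)$ gives an isomorphism from the
identity functor of $\mathcal{S}$ to $\langle a \rangle [2]$. Its
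$h$th power is an isomorphism $y$ from the identity to $\langle N
\rangle [2h]$, and so
$$\bigoplus_{v,d} \Hom_{\mathcal{S}}(V,V \langle vN \rangle [d]) =
A_h[y,y^{-1}]$$
with $y$ central. Put $U = U_0 \oplus \cdots \oplus U_{a-1}$, and let
$0 \le r,s<a$. The object $U_s \langle vN \rangle$ lies in
$\W_{s+va}$. By the above, the functor $\pi$ identifies
$\bigoplus_{v,d} \Hom_{\mathcal{D}}(U_r,U_s \langle vN \rangle [d])$
with $A_h[y]$ if $r \le s$, and with $yA_h[y]$ if $r>s$. The
resulting matrix algebra is $A_h \otimes C_a$.
\end{proof}

Given nonzero scalars $p_{ij}$ for $i<j$, we may form the
\emph{twisted tensor product} of $C_{a_1}, \dots, C_{a_n}$ with
respect to the winding numbers. As a graded vector space it is the
ordinary tensor product, but paths $u$ in the $i$th factor and $u'$
in the $j$th factor satisfy $uu' = p_{ij}^{\omega (u) \omega (u')}
u'u$.

\begin{theorem}\label{product}
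Put $\Gamma = A_{a_1-1} \otimes \cdots \otimes A_{a_n-1}$. There is a
twisted tensor product $C$ of $C_{a_1}, \dots, C_{a_n}$ and a
triangle equivalence
$$\Db ( \mod^H \Lambda ) \simeq \per ( \Gamma \otimes C),$$
which takes the projective modules to objects with finite dimensional
cohomology.
\end{theorem}

\begin{proof}
The algebra $\Lambda$ is a twisted tensor product of the algebras
$k[X_i]/(X_i^{a_i})$. Let $U$ be the twisted tensor product of the
corresponding $n$ objects from Lemma \ref{onevariable}. This is a
bounded complex of $\ZZ^n$-graded $\Lambda$-modules. The thick
subcategory it generates contains the simple modules in all degrees
$(j_1, \dots, j_n)$ with $1 \le j_i \le N_i$. Hence $U$ generates
$\Db ( \mod^H \Lambda )$. By \cite{Keller1}, this category is then
equivalent, via $\RHom (U,-)$, to the category of perfect modules
over the derived endomorphism algebra of $U$. Since the projective
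modules are injective, their images have finite dimensional
cohomology.

Let $P$ be a $\ZZ^n$-graded projective resolution of $U$. The derived
endomorphism algebra is quasi-isomorphic to $\mathcal{E} =
\bigoplus_{v \in \ZZ^n} \mathcal{E}_v$, where
$$\mathcal{E}_v = \Hom^{\bullet}_{\gr \Lambda}(P,P \langle v_1N_1,
\dots, v_nN_n \rangle ).$$
By \cite[Theorem 3.7]{BO2}, the $\Ext$-algebra of a twisted tensor
product of graded modules is the twisted tensor product of their
$\Ext$-algebras, the twist being given by the internal degrees and
the usual cohomological signs. The proof, which takes the twisted
tensor product of projective resolutions, applies equally to bounded
complexes. Thus $H^*( \mathcal{E} )$ is a twisted tensor product of
the algebras $A_{a_i-1} \otimes C_{a_i}$. No signs occur, since these
are concentrated in even degrees. Moreover, the factors $A_{a_i-1}$
have internal degree zero, and are therefore not affected by the
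twist. Hence $H^*( \mathcal{E} ) \simeq \Gamma \otimes C$, where
$p_{ij}$ is a power of $q_{ij}$.

Finally, the cohomology of $\mathcal{E}_v$ is concentrated in degree
$\ell (v) = \sum 2(a_i-1)v_i$. Since $\ell$ is linear, the
truncations $\tau_{\le \ell (v)} \mathcal{E}_v$ form a differential
graded subalgebra of $\mathcal{E}$. This subalgebra maps
quasi-isomorphically to both $\mathcal{E}$ and $H^*( \mathcal{E} )$,
and the result follows.
\end{proof}

\section{Lower and upper bounds}\label{bounds}

We keep the notation of Theorem \ref{product}, and put $\sigma = \sum
2/a_i$. In view of Lemma \ref{projectivespace}, we consider the
partitions of $\{ 1, \dots, n \}$ into parts $I$ whose \emph{load}
$\sum_{i \in I} 1/a_i$ is at most one. The \emph{cost} of a part is
one if its load is at most $1/2$, and two otherwise. We denote by $w$
the least total cost of such a partition. The proof of the first
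statement below is adapted from the standard solution of Problem 5 of
the 2014 International Mathematical Olympiad.

\begin{lemma}\label{packing}
We have $\lceil \sigma \rceil \le w \le \lceil \sigma \rceil +1$. If
$a_i$ divides $a_{i+1}$ for all $i<n$, or if $n \le 5$, then $w =
\lceil \sigma \rceil$.
\end{lemma}

\begin{proof}
The cost of a part is at least twice its load, hence $w \ge \lceil
\sigma \rceil$. We prove the second inequality by induction on $n$.
An exponent $2$ forms a part of cost one and load $1/2$, and $b$
exponents equal to $b$ form a part of cost two and load one. Such
parts may be removed. Furthermore, two exponents equal to $2b \ge 4$
may be replaced by a single exponent $b$. We may therefore assume
that $2$ does not occur, that every even exponent occurs at most
once, and that every odd exponent $b$ occurs at most $b-1$ times.

Put $c = \lceil \sigma \rceil +1$ and $r = \lceil c/2 \rceil$. Take
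$r$ boxes of capacity one, except that the first box has capacity
$1/2$ if $c$ is odd. The total capacity is $c/2$. For $2 \le j \le
r$, place the exponents equal to $2j-1$ or $2j$ in the $j$th box.
Their load is at most $\frac{2j-2}{2j-1} + \frac{1}{2j}<1$. Each of
the remaining exponents has load less than $1/2r$, and we add them
one at a time. If one of them does not fit anywhere, then every box
has less than $1/2r$ of its capacity left. The total load then
exceeds $(c-1)/2 \ge \sigma /2$, which is impossible. Thus $w \le c$.

Suppose each exponent divides the next. Then we may fill parts of
load exactly one by taking the indices in order, since at each step
the current load is a multiple of the load to be added. At most one
part has load less than one, and the total cost is $\lceil \sigma
\rceil$.

Finally, suppose $n \le 5$. As above, we may assume that $3 \le a_1
\le \cdots \le a_n$. If $\sigma \le 2$, use a single part. Otherwise
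$n \ge 4$, and we use $\{ 1,2,3 \}$ and its complement. The total
cost is at most three, unless $n=5$ and $1/a_4+1/a_5>1/2$. In the
latter case $a_1 = \cdots = a_4=3$, so that $\sigma >3$, and the cost
is four.
\end{proof}

We now prove the lower bound. The last part of the proof is the
Koszul object argument of \cite{BIKO}, with normal elements in place
of central ones.

\begin{proposition}\label{lowerbound}
Over any field, we have $\dim ( \underline{\mod} \Lambda ) \ge
2n-1-w$.
\end{proposition}

\begin{proof}
Choose a partition of cost $w$, apply Lemma \ref{projectivespace} to
each part, and let $T \in \per \Gamma$ be the tensor product of the
resulting objects. Then $Z' = \Hom^*(T,T)$ is the endomorphism ring
of a tilting bundle on a product of projective spaces of total
dimension $m=n-w$. This bundle is a sum of line bundles. Restricting
it to a standard affine chart gives a homomorphism from $Z'$ to a
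matrix algebra over the polynomial ring $k[z_1, \dots, z_m]$. This is
a homological epimorphism, since the derived direct image of an open
immersion is fully faithful.

Let $e \in C$ be the tensor product of one vertex idempotent from
each factor. Then $eCe$ is a skew polynomial ring in variables $y_1,
\dots, y_n$ of positive degrees, and $Ce$ is a finitely generated
free $eCe$-module. Put $S = k[z_1, \dots, z_m] \otimes
eCe[y_n^{-1}]$, and consider the functors
$$\per ( \Gamma \otimes C) \xrightarrow{\RHom_{\Gamma}(T,-)} \per (Z'
\otimes C) \xrightarrow{X \mapsto Xe} \per (Z' \otimes eCe) \to \per
S.$$
The first two have fully faithful left adjoints, and are therefore
dense. The third is dense by Lemma \ref{epi}. The first two functors
preserve objects with finite dimensional cohomology, and the third
kills them, since it inverts an element of nonzero degree. By Theorem
\ref{product}, we obtain a dense functor $\underline{\mod}^H \Lambda
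\to \per S$. By Lemma \ref{covering}, it remains to show that $\per
S$ has dimension at least $c=m+n-1$.

Write $z_{m+i}=y_i$ for $i<n$. The algebra $S$ is Noetherian, and
$z_1, \dots, z_c$ is a regular sequence of normal elements, commuting
with each other up to nonzero scalars. Let $G \in \per S$. In what
follows we omit shifts from the notation. We construct positive
integers $l_1, \dots, l_c$ and $G$-ghosts $X_r \to X_{r-1}$, where
$$X_r = S/(z_1^{2l_1}, \dots, z_r^{2l_r}) \in \per S.$$
Suppose $X_{r-1}$ has been defined. Since it is a bimodule and $G$ is
perfect, the space $\Hom^*(G,X_{r-1})$ is a finitely generated left
$S$-module. The elements annihilated by some power of $z_r$ form a
submodule, and are therefore all annihilated by a single power
$z_r^{l_r}$. Let $\varepsilon_r \colon X_r \to X_{r-1}$ be the
connecting morphism of the exact sequence
$$0 \to X_{r-1} \xrightarrow{z_r^{2l_r} \cdot} X_{r-1} \to X_r \to
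0.$$
The image of $\Hom^*(G, \varepsilon_r)$ is annihilated by
$z_r^{2l_r}$, and hence by $z_r^{l_r}$. Thus $z_r^{l_r}
\varepsilon_r$ is a $G$-ghost.

Left multiplication by any $z_i$ commutes with each $\varepsilon_r$
up to a nonzero scalar. Applying $\Hom^*(-,S)$ to the exact sequences
above, we therefore see by induction that the left $S$-module
$\Hom^*(X_r,S)$ is generated by $\varepsilon_1 \cdots \varepsilon_r$,
and that the annihilator of this element is $(z_1^{2l_1}, \dots,
z_r^{2l_r})$. The composition of our $c$ ghosts is a nonzero scalar
multiple of $z_1^{l_1} \cdots z_c^{l_c} \varepsilon_1 \cdots
\varepsilon_c$, and so it does not vanish. By Lemma \ref{ghost}, the
object $X_c$ does not belong to $\langle G \rangle_c$.
\end{proof}

For the upper bound, we first replace $C$ by a directed algebra.

\begin{lemma}\label{compactification}
For every $\epsilon >0$, there exist a directed algebra $B$ of width
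at most $n(1+ \epsilon )$, a graded algebra $C'$ which is Morita
equivalent to $C$, and a homological epimorphism $B \to C'$.
\end{lemma}

\begin{proof}
Choose an integer $l$ with $2(a_i-1)/l \le \epsilon$ for all $i$. Let
$B_i$ be the path algebra of the quiver consisting of two paths with
a common source and a common sink. The first path has $a_i$ arrows,
the last of which is marked and has degree $2(a_i-1)$. The second
path has $l$ arrows. All unmarked arrows have degree zero. Let $C_i'$
be obtained from $B_i$ by inverting the arrows of the second path.
This identifies the source with the sink, and so $C_i'$ is Morita
equivalent to $C_{a_i}$. Define $B$ and $C'$ to be the twisted tensor
products of the $B_i$ and of the $C_i'$, using the same scalars as
for $C$. The inverted arrows have winding number zero, hence $C'$ is
Morita equivalent to $C$.

The algebra $B_i$ has the standard projective bimodule resolution of
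length one, with summands indexed by the vertices and the arrows.
Since $C_i'$ is freely generated by arrows and invertible arrows,
tensoring this resolution with $C_i'$ on both sides gives a bimodule
resolution of $C_i'$. By \cite[Lemma 4.5]{BO2}, twisted tensor
products of graded projective bimodule resolutions are again
projective bimodule resolutions. Thus $B$ has a projective bimodule
resolution which induces one of $C'$, that is, $C' \Lotimes_B C'
\simeq C'$.

Now define weights on the vertices of $B_i$. Let $\varphi$ be zero
along the first path, except at the sink, where it is $-2(a_i-1)$,
and let it decrease linearly along the second path. Then every arrow
$\gamma \colon u \to v$ satisfies
\begin{equation}\label{arrows}
- \epsilon \le \varphi_v + | \gamma | - \varphi_u \le 0.
\end{equation}
The vertices of $B$ are $n$-tuples of vertices, and we add the
weights. The projective modules $P_v$ form a full exceptional
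sequence, and we give $P_v$ the weight $\varphi_v$. By the second
inequality in (\ref{arrows}), if there is a nonzero map $P_u[s] \to
P_v$, then $\varphi_v \le \varphi_u+s$.

Over $B_i$, the simple module $S_v$ is an extension of $P_v$ and the
objects $P_u[1-| \gamma |]$, where $\gamma \colon u \to v$ runs
through the arrows ending in $v$. By the first inequality in
(\ref{arrows}), these have weights at most $\varphi_v+1+ \epsilon$.
Taking twisted tensor products, we see that a simple $B$-module $S_u$
is an iterated extension of shifted projective modules of weights at
most $\varphi_u+n(1+ \epsilon )$. Consequently,
$$\Hom (S_u[s],P_v) \neq 0 \quad \Rightarrow \quad \varphi_u+s \ge
\varphi_v-n(1+ \epsilon ).$$
By Serre duality, the space $\Hom (S_u[s],P_v)$ is dual to $\Hom (
\nu^{-1}P_v,S_u[s])$. Its dimension is therefore the multiplicity of
$P_u[s]$ in the minimal twisted complex representing $\nu^{-1}P_v$.
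This shows that $B$ has width at most $n(1+ \epsilon )$.
\end{proof}

\begin{proposition}\label{upperbound}
If $k$ is uncountable of characteristic zero, then we have $\dim \Db
( \mod \Lambda ) \le 2n - \lceil \sigma \rceil$.
\end{proposition}

\begin{proof}
Choose $\epsilon >0$ and a positive integer $s$ such that
$$\left \lfloor 2n - \sigma + n \epsilon + \frac{1}{2s+1} \right
\rfloor = \lfloor 2n - \sigma \rfloor = 2n - \lceil \sigma \rceil,$$
and let $B$ be as in Lemma \ref{compactification}. By Lemma
\ref{covering}, Theorem \ref{product} and Lemma \ref{epi}, we have
$$\dim \Db ( \mod \Lambda ) \le \dim \per ( \Gamma \otimes C) \le
\dim \per ( \Gamma \otimes B).$$

Next choose $M$ so large that $\frac{n+s}{M+1} + \frac{s}{2s+1} \le
\frac{1}{2}$, and put
$$Z = A_M^{\otimes n} \otimes (A_{2s} \otimes A_M)^{\otimes s}.$$
This algebra has $n+2s$ tensor factors, and by Lemma
\ref{projectivespace}(ii) it contains $\PP^m$ for $m=n+2s-1$.
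Rearranging the factors, we get
$$\Gamma \otimes B \otimes Z \simeq \Big ( \bigotimes_{i=1}^n
(A_{a_i-1} \otimes A_M) \Big ) \otimes B \otimes (A_{2s} \otimes
A_M)^{\otimes s}.$$
By Lemma \ref{widths}, this algebra has width at most
\begin{eqnarray*}
g &=& (2n - \sigma ) + n(1+ \epsilon ) + s \left ( 2 - \frac{2}{2s+1}
\right ) \\
&=& m + 2n - \sigma + n \epsilon + \frac{1}{2s+1}.
\end{eqnarray*}
Proposition \ref{descent} now gives $\dim \per ( \Gamma \otimes B)
\le \lfloor g \rfloor -m = 2n - \lceil \sigma \rceil$.
\end{proof}

Putting the two bounds together, we obtain our main theorem.

\begin{theorem}\label{main}
Let $\Lambda$ be a quantum complete intersection with exponents $a_1,
\dots, a_n$ and arbitrary nonzero commutators, over an uncountable
field of characteristic zero, and put $\sigma = \sum 2/a_i$. Then
$$2n-1- \lceil \sigma \rceil \le \dim ( \underline{\mod} \Lambda ) +1
\le \dim \Db ( \mod \Lambda ) \le 2n - \lceil \sigma \rceil.$$
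If $w = \lceil \sigma \rceil$, in particular if $n \le 5$ or if each
exponent divides the next, then
$$\dim ( \underline{\mod} \Lambda ) = 2n-1- \lceil \sigma \rceil
\quad \text{and} \quad \dim \Db ( \mod \Lambda ) = 2n - \lceil \sigma
\rceil.$$
\end{theorem}

\begin{proof}
Propositions \ref{lowerbound}, \ref{drop} and \ref{upperbound} give
$$2n-w \le \dim ( \underline{\mod} \Lambda ) +1 \le \dim \Db ( \mod
\Lambda ) \le 2n - \lceil \sigma \rceil,$$
and the result follows from Lemma \ref{packing}.
\end{proof}

As in \cite{BO1}, denote by $\Lambda_n^a$ the homogeneous quantum
complete intersection in which all the exponents equal $a$, and all
the commutators equal a fixed primitive $a$th root of unity.

\begin{corollary}\label{homogeneous}
Over the complex numbers, both $\Lambda_n^a$ and the truncated
polynomial algebra $\mathbb{C}[X_1, \dots, X_n]/(X_1^a, \dots,
X_n^a)$ have stable dimension $2n-1- \lceil 2n/a \rceil$, and their
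bounded derived categories have dimension $2n - \lceil 2n/a \rceil$.
\end{corollary}

Finally, we return to the representation dimension.

\begin{corollary}\label{repdimbound}
Over any field, every quantum complete intersection satisfies
$$2n - \lceil \sigma \rceil \le 2n+1-w \le \repdim \Lambda \le 2n.$$
In particular, we have $\repdim \Lambda_n^a \ge 2n+1- \lceil 2n/a
\rceil$. Moreover, if $k$ has characteristic $p$, and $G$ is a finite
group whose Sylow $p$-subgroup is a product of $n \ge 1$ cyclic
groups of orders $a_1, \dots, a_n \ge 2$, then $\repdim kG \ge 2n+1-
\lceil \sigma \rceil$.
\end{corollary}

\begin{proof}
The lower bounds for quantum complete intersections follow from
Proposition \ref{lowerbound}, Proposition \ref{rouquier}(ii) and
Lemma \ref{packing}, and the upper bound is \cite[Theorem 3.2]{BO1}.
If $P$ is the Sylow subgroup in the last statement, then $kP$ is a
truncated polynomial algebra whose exponents are powers of $p$, and
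so $w = \lceil \sigma \rceil$. Every $kP$-module is a direct summand
of the restriction of the module it induces. Hence the restriction
functor $\underline{\mod} \, kG \to \underline{\mod} \, kP$ is dense,
and Proposition \ref{rouquier} applies.
\end{proof}

\begin{remarks}
(i) By Corollary \ref{homogeneous}, the bound $2n+1- \lceil 2n/a
\rceil$ is the best lower bound for $\repdim \Lambda_n^a$ that can be
obtained from the stable dimension over the complex numbers. We do
not know whether it equals the representation dimension. If it does
not, then the inequality in Proposition \ref{rouquier}(ii) is strict
for $\Lambda_n^a$.

(ii) The number $w$ can exceed $\lceil \sigma \rceil$, and then
Theorem \ref{main} leaves two possibilities. For example, the
exponents $(3,3,5,5,5,5)$ give $\lceil \sigma \rceil =3$ and $w=4$,
so that the stable dimension is either $7$ or $8$.

(iii) The assumption on the field is used in two places: in Lemma
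\ref{covering}, where the integers $a_i(a_i-1)$ must be invertible,
and in Proposition \ref{descent}, which requires enough derivations.
In particular, we have not proved the upper bound for modular group
algebras.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AiharaIyama}
T.\ Aihara, O.\ Iyama, \emph{Silting mutation in triangulated
categories}, J.\ Lond.\ Math.\ Soc.\ (2) 85 (2012), 633--668.

\bibitem{Auslander}
M.\ Auslander, \emph{Representation dimension of Artin algebras},
Queen Mary College Mathematics Notes, London, 1971.

\bibitem{BBD}
A.\ A.\ Beilinson, J.\ Bernstein, P.\ Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem{BIKO}
P.\ A.\ Bergh, S.\ B.\ Iyengar, H.\ Krause, S.\ Oppermann,
\emph{Dimensions of triangulated categories via Koszul objects},
Math.\ Z.\ 265 (2010), 849--864.

\bibitem{BO1}
P.\ A.\ Bergh, S.\ Oppermann, \emph{The representation dimension of
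quantum complete intersections}, J.\ Algebra 320 (2008), 354--368;
arXiv:0710.2606.

\bibitem{BO2}
P.\ A.\ Bergh, S.\ Oppermann, \emph{Cohomology of twisted tensor
products}, J.\ Algebra 320 (2008), 3327--3338; arXiv:0803.3689.

\bibitem{BVdB}
A.\ Bondal, M.\ Van den Bergh, \emph{Generators and representability
of functors in commutative and noncommutative geometry}, Mosc.\
Math.\ J.\ 3 (2003), 1--36.

\bibitem{Elagin}
A.\ Elagin, \emph{Calculating dimension of triangulated categories:
path algebras, their tensor powers and orbifold projective lines},
arXiv:2004.04694.

\bibitem{ElaginLunts}
A.\ Elagin, V.\ A.\ Lunts, \emph{Three notions of dimension for
triangulated categories}, J.\ Algebra 569 (2021), 334--376.

\bibitem{FutakiUeda}
M.\ Futaki, K.\ Ueda, \emph{Homological mirror symmetry for
Brieskorn--Pham singularities}, Selecta Math.\ (N.S.) 17 (2011),
435--452.

\bibitem{HIMO}
M.\ Herschend, O.\ Iyama, H.\ Minamoto, S.\ Oppermann,
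\emph{Representation theory of Geigle--Lenzing complete
intersections}, Mem.\ Amer.\ Math.\ Soc.\ 285 (2023);
arXiv:1409.0668.

\bibitem{HolmHu}
T.\ Holm, W.\ Hu, \emph{The representation dimension of
$k[x,y]/(x^2,y^n)$}, J.\ Algebra 301 (2006), 791--802.

\bibitem{IkedaQiu}
A.\ Ikeda, Y.\ Qiu, \emph{$q$-Stability conditions on
Calabi--Yau-$\mathbb{X}$ categories}, Compos.\ Math.\ 159 (2023),
1347--1386.

\bibitem{Keller1}
B.\ Keller, \emph{Deriving DG categories}, Ann.\ Sci.\ \'Ecole Norm.\
Sup.\ (4) 27 (1994), 63--102.

\bibitem{Keller2}
B.\ Keller, \emph{Bimodule complexes via strong homotopy actions},
Algebr.\ Represent.\ Theory 3 (2000), 357--376.

\bibitem{Ladkani}
S.\ Ladkani, \emph{On derived equivalences of lines, rectangles and
triangles}, J.\ Lond.\ Math.\ Soc.\ (2) 87 (2013), 157--176;
arXiv:0911.5137.

\bibitem{Oppermann1}
S.\ Oppermann, \emph{A lower bound for the representation dimension
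of $kC_p^n$}, Math.\ Z.\ 256 (2007), 481--490.

\bibitem{Oppermann2}
S.\ Oppermann, \emph{Lower bounds for Auslander's representation
dimension}, Duke Math.\ J.\ 148 (2009), 211--249.

\bibitem{Orlov}
D.\ Orlov, \emph{Derived categories of coherent sheaves and
triangulated categories of singularities}, in: Algebra, arithmetic,
and geometry, Vol.\ II, Progr.\ Math.\ 270, Birkh\"auser, 2009,
503--531.

\bibitem{Rouquier1}
R.\ Rouquier, \emph{Dimensions of triangulated categories}, J.\
K-Theory 1 (2008), 193--256.

\bibitem{Rouquier2}
R.\ Rouquier, \emph{Representation dimension of exterior algebras},
Invent.\ Math.\ 165 (2006), 357--367.

\bibitem{Yamaura}
K.\ Yamaura, \emph{Realizing stable categories as derived
categories}, Adv.\ Math.\ 248 (2013), 784--819.

\end{thebibliography}

\end{document}
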